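\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\title[Local strict singular characteristics]{Local strict singular characteristics:\\ a short existence proof in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Hong proved that every singular point of a semiconcave solution of $H(x,Du(x),u(x))=0$ in the plane is the starting point of a singular curve whose right derivative exists everywhere, is right-continuous, and equals the velocity of minimal energy. We give a short proof of this theorem under the same hypotheses, valid in every dimension. All the conclusions follow from one estimate, obtained by averaging the tangent line inequality for $H$ along the characteristics of a mollification of $u$.
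\end{abstract}

\maketitle

\section{Introduction}

We study the propagation of singularities for the Hamilton-Jacobi equation
\begin{equation}\label{eq:HJ}\tag{HJ$_s$}
	H(x,Du(x),u(x))=0,\qquad x\in\Omega.
\end{equation}
The Hamiltonian $H:\R^n\times\R^n\times\R\to\R$ is of class $C^1$, and the standing assumptions are:
\begin{enumerate}
	\item[(H1)] $H$ is strictly convex in its second variable $p$;
	\item[(H2)] $\Omega\subset\R^n$ is open, and $u:\Omega\to\R$ is a viscosity solution of \eqref{eq:HJ} which is locally semiconcave with linear modulus.
\end{enumerate}
Let $\Sigma(u)$ be the set of points at which $u$ is not differentiable.

Albano and Cannarsa \cite{AC} showed that singularities travel along \emph{generalized characteristics}, the solutions of $\dot\gamma\in\operatorname{co}H_p(\gamma,D^+u(\gamma),u(\gamma))$. Yu \cite{Yu} and Cannarsa and Yu \cite{CY} simplified the construction by smoothing $u$. A curve in $\Sigma(u)$ which solves this inclusion without the convex hull is called a \emph{strict singular characteristic}, or a \emph{broken characteristic} \cite{St}. Khanin and Sobolevski \cite{KS} constructed such curves for evolutionary equations by vanishing viscosity.

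For stationary equations, three existence proofs are closest to this paper (see also the survey \cite{CHsurvey}).
\begin{itemize}
	\item[--] Cannarsa and Cheng \cite[Appendix A]{CC} treat Hamiltonians $H(x,p)$. They mollify $u$ and localize the approximate velocities near each given time by adapting the argument of \cite{KS}.
	\item[--] Cheng and Hong \cite{CH} treat \eqref{eq:HJ} for $n=2$. They parameterize the graph of $D^+u$ by the momentum, study its faces by planar geometry, and reparameterize the resulting arc twice.
	\item[--] Cannarsa, Cheng, Hong and Wang \cite{CCHW} treat superlinear Hamiltonians $H(x,p)$ on closed manifolds, through the Lagrangian and a theory of maximal slope curves. Existence and right-differentiability are separate theorems there. Right-continuity of the velocity and propagation of singularities are further theorems, proved for Tonelli Hamiltonians.
\end{itemize}
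A treatment of time-dependent contact Tonelli Hamiltonians is announced in \cite{CCS}.

To state the result, put $F(x,p)=H(x,p,u(x))$. By (H1), $F(x,\cdot)$ has exactly one minimizer $p^\#(x)$ on the compact convex set $D^+u(x)$. The corresponding energy and velocity are
\[
	h(x)=F(x,p^\#(x)),\qquad v^\#(x)=F_p(x,p^\#(x)).
\]

\begin{The}\label{thm:main}
Let $n\geqslant1$ and assume {\rm (H1)} and {\rm (H2)}. For each $x_0\in\Sigma(u)$ there are $t_0>0$ and a Lipschitz curve $\gamma:[0,t_0]\to\Omega$ with $\gamma(0)=x_0$ such that
\begin{enumerate}
	\item[\rm (1)] $\dot\gamma^+(s)=v^\#(\gamma(s))$ for every $s\in[0,t_0)$;
	\item[\rm (2)] $\lim_{t\to s^+}v^\#(\gamma(t))=v^\#(\gamma(s))$ for every $s\in[0,t_0)$;
	\item[\rm (3)] $\gamma(t)\in\Sigma(u)$ for every $t\in[0,t_0]$.
\end{enumerate}
\end{The}

The case $n=2$ is the main theorem of \cite{CH}. The contribution here is the proof. It uses no Legendre transform, measurable selection, geometry of faces or reparameterization, and it does not distinguish the case $v^\#(x_0)=0$.

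The smooth approximation, and the upper bound \eqref{eq:edot} for the derivative of the approximate energy, come from \cite{Yu,CY}. In \cite{CY} the approximation is chosen so that its gradients at $x_0$ tend to $p^\#(x_0)$, which controls the curve near time $0$. Our observation is that no such choice is needed. For any mollification, one integration shows that the limiting energy at time $t$ is at most $h(\gamma(s))+\Lambda(t-s)$, for \emph{all} $s<t$ (Lemma \ref{lem:key}). Strict convexity then gives the theorem. This is modelled on the classical theory of gradient flows of convex functions, where a similar integration gives the smoothing estimate and the monotonicity of the speed gives right-continuity \cite[Theorems 3.1 and 3.2]{Br}. For other energy estimates along singular curves, see \cite{CMS,CCHW}.

Section 2 recalls the facts on semiconcave functions that we need, and Section 3 proves Theorem \ref{thm:main}. The appendix, which is not used in that proof, shows that every strict singular characteristic has properties (1) and (2).

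\section{Semiconcave functions and viscosity solutions}

\subsection{Semiconcave functions}

A function $u$ on an open convex set $U$ is \emph{semiconcave with constant $C>0$} if $u-\frac C2|\cdot|^2$ is concave on $U$. Its superdifferential $D^+u(x)$ consists of the vectors $p$ such that $u(y)\leqslant u(x)+\langle p,y-x\rangle+o(|y-x|)$ as $y\to x$. We write $D^*u(x)$ for the set of limits of sequences $Du(x_j)$, where $x_j\to x$ and $u$ is differentiable at each $x_j$. The following textbook facts are the only results on semiconcavity that we quote.

\begin{Pro}[{\cite[Theorem 2.1.7 and Section 3.3]{CS}}]\label{pro:basic}
Let $u$ be semiconcave on $U$ with constant $C$. Then $u$ is locally Lipschitz, and the following hold at each $x\in U$.
\begin{enumerate}
	\item[\rm (a)] $D^+u(x)=\operatorname{co}D^*u(x)$ is nonempty and compact. It is a singleton if and only if $u$ is differentiable at $x$.
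	\item[\rm (b)] A vector $p$ belongs to $D^+u(x)$ if and only if
	\begin{equation}\label{eq:sc}
		u(y)\leqslant u(x)+\langle p,y-x\rangle+\frac C2|y-x|^2,\qquad\forall y\in U.
	\end{equation}
\end{enumerate}
In particular, $D^+u$ is locally bounded and its graph is closed in $U\times\R^n$.
\end{Pro}

\subsection{Viscosity solutions and the minimal energy}

As in \cite{CH}, the only property of a viscosity solution that we use is that $F(x,Du(x))=0$ almost everywhere. It enters only in part (1) of the next lemma.

\begin{Lem}\label{lem:min}
Let $x\in\Omega$.
\begin{enumerate}
	\item[\rm (1)] $x\in\Sigma(u)$ if and only if $h(x)<0$.
	\item[\rm (2)] If $x_j\to x$, $p_j\in D^+u(x_j)$ and $\limsup_jF(x_j,p_j)\leqslant h(x)$, then $p_j\to p^\#(x)$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $x\notin\Sigma(u)$, choose points $x_j\to x$ at which the equation holds. The graph of $D^+u$ is closed, so $Du(x_j)\to Du(x)$ and $h(x)=F(x,Du(x))=0$. Thus the equation holds at all points of differentiability, and $F(x,\cdot)$ vanishes on $D^*u(x)$ for every $x$. If $x\in\Sigma(u)$, then $D^*u(x)$ contains two distinct points. Their midpoint lies in $D^+u(x)$, and $F(x,\cdot)$ is negative there by (H1). This proves (1).

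In (2), the sequence $(p_j)$ is bounded. Each of its cluster points $p$ lies in $D^+u(x)$ and satisfies $F(x,p)\leqslant h(x)$, so it equals $p^\#(x)$.
\end{proof}

\section{Proof of the main result}

\subsection{An energy estimate}\label{sec:energy}

Fix $x_0\in\Omega$. Choose $r>0$ such that, on $B_{2r}(x_0)\subset\Omega$, the function $u$ is semiconcave with constant $C$ and Lipschitz with constant $L$. Let $U=B_r(x_0)$, and let $u_k=u*\rho_k$, where $\rho_k\geqslant0$ is a standard mollifier supported in $B_{r/k}(0)$. On $U$, the functions $u_k$ are smooth, converge uniformly to $u$, and satisfy
\[
	|Du_k|\leqslant L,\qquad D^2u_k\leqslant CI.
\]
Set $F_k(x,p)=H(x,p,u_k(x))$. Since $H$ is $C^1$, there is $M>0$, independent of $k$, such that $|D_xF_k|\leqslant M$ and $|D_pF_k|\leqslant M$ for $x\in U$ and $|p|\leqslant L$. Put
\[
	T=\frac r{2M},\qquad \Lambda=(1+C)M^2.
\]

By Peano's theorem there are $C^1$ curves $\gamma_k:[0,T]\to\overline B_{r/2}(x_0)$ with
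\[
	\dot\gamma_k=D_pF_k(\gamma_k,p_k),\qquad \gamma_k(0)=x_0,\qquad\text{where } p_k(t):=Du_k(\gamma_k(t)).
\]
They are $M$-Lipschitz. After passing to a subsequence, they converge uniformly to an $M$-Lipschitz curve $\gamma:[0,T]\to U$ with $\gamma(0)=x_0$. For each $t$, let $P(t)$ be the nonempty set of cluster points of the bounded sequence $(p_k(t))_k$.

\begin{Lem}\label{lem:key}
If $0\leqslant s<t\leqslant T$ and $p\in P(t)$, then $p\in D^+u(\gamma(t))$ and
\begin{equation}\label{eq:key}
	h(\gamma(t))\leqslant F(\gamma(t),p)\leqslant h(\gamma(s))+\Lambda(t-s).
\end{equation}
\end{Lem}

\begin{proof}
Inequality \eqref{eq:sc} holds for $u_k$ at the point $\gamma_k(t)$ with the vector $p_k(t)$. Passing to the limit along a subsequence with $p_k(t)\to p$, we get $p\in D^+u(\gamma(t))$. This also gives the first inequality in \eqref{eq:key}.

Let $e_k=F_k(\gamma_k,p_k)$. Since $\dot p_k=D^2u_k(\gamma_k)\dot\gamma_k$ and $D_pF_k(\gamma_k,p_k)=\dot\gamma_k$,
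\begin{equation}\label{eq:edot}
	\dot e_k=\langle D_xF_k(\gamma_k,p_k),\dot\gamma_k\rangle+\langle D^2u_k(\gamma_k)\dot\gamma_k,\dot\gamma_k\rangle\leqslant\Lambda.
\end{equation}
Let $q=p^\#(\gamma(s))$, so that $|q|\leqslant L$. For $\tau\in[s,t]$, we use in turn \eqref{eq:edot}, the convexity of $F_k(\gamma_k(\tau),\cdot)$, and the bounds on $D_xF_k$ and $\dot\gamma_k$:
\begin{align*}
	e_k(t)-\Lambda(t-\tau)\leqslant e_k(\tau)
	&\leqslant F_k(\gamma_k(\tau),q)+\langle p_k(\tau)-q,\dot\gamma_k(\tau)\rangle\\
	&\leqslant F_k(\gamma_k(s),q)+M^2(\tau-s)+\frac d{d\tau}\big[u_k(\gamma_k(\tau))-\langle q,\gamma_k(\tau)\rangle\big].
\end{align*}
Average over $\tau\in[s,t]$, and let $k\to\infty$ along the same subsequence. This yields
\[
	F(\gamma(t),p)\leqslant h(\gamma(s))+\frac{\Lambda+M^2}2(t-s)+\frac{u(\gamma(t))-u(\gamma(s))-\langle q,\gamma(t)-\gamma(s)\rangle}{t-s}.
\]
As $q\in D^+u(\gamma(s))$, inequality \eqref{eq:sc} bounds the last term by $\frac12CM^2(t-s)$. Since $M^2+CM^2=\Lambda$, we obtain \eqref{eq:key}.
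\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $x_0\in\Sigma(u)$, and let $\gamma$ be the curve constructed above.

\medskip

\noindent\textbf{Step 1: proof of (3).} By Lemma \ref{lem:min} (1), $h(x_0)<0$. Set $t_0=\min\{T,-h(x_0)/(2\Lambda)\}$. Then \eqref{eq:key} with $s=0$ gives $h(\gamma(t))\leqslant h(x_0)/2<0$ on $[0,t_0]$, so $\gamma(t)\in\Sigma(u)$ on this interval.

\medskip

\noindent\textbf{Step 2: proof of (2).} Fix $s\in[0,t_0)$. By \eqref{eq:key}, $\limsup_{t\to s^+}h(\gamma(t))\leqslant h(\gamma(s))$. Lemma \ref{lem:min} (2) gives $p^\#(\gamma(t))\to p^\#(\gamma(s))$ as $t\to s^+$, and (2) follows because $F_p$ is continuous.

\medskip

\noindent\textbf{Step 3: proof of (1).} Fix $s\in[0,t_0)$ and let $v=v^\#(\gamma(s))$. For each $\tau\in(s,T]$, choose a subsequence which realizes the upper limit below and along which $p_k(\tau)$ converges, say to $p(\tau)\in P(\tau)$. Then
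\[
	\delta(\tau):=\limsup_{k\to\infty}|\dot\gamma_k(\tau)-v|=|F_p(\gamma(\tau),p(\tau))-v|.
\]
By Lemma \ref{lem:key} and Lemma \ref{lem:min} (2), $p(\tau)\to p^\#(\gamma(s))$ as $\tau\to s^+$. Hence $\delta(\tau)\to0$. The functions $|\dot\gamma_k-v|$ are continuous and uniformly bounded, so Fatou's lemma gives
\[
	|\gamma(t)-\gamma(s)-(t-s)v|\leqslant\limsup_{k\to\infty}\int_s^t|\dot\gamma_k(\tau)-v|\,d\tau\leqslant\int_s^t\delta(\tau)\,d\tau=o(t-s)
\]
as $t\to s^+$. Thus $\dot\gamma^+(s)=v$, and the theorem is proved.\qed

\appendix

\section{Arbitrary strict singular characteristics}

The same averaging applies to curves that do not come from a mollification. For superlinear Hamiltonians $H(x,p)$, the identification of the selection and property (1) below are in \cite{CCHW}. There, property (2) is obtained for at least one curve through each point when $H$ is Tonelli.

\begin{Pro}
Let $\gamma:[0,a]\to\Omega$ be Lipschitz, and suppose that for almost every $t$ we have $\dot\gamma(t)=F_p(\gamma(t),p(t))$ with $p(t)\in D^+u(\gamma(t))$. Then $p(t)=p^\#(\gamma(t))$ almost everywhere, and properties {\rm (1)} and {\rm (2)} of Theorem \ref{thm:main} hold on $[0,a)$. If $\gamma(0)\in\Sigma(u)$, then $\gamma(t)\in\Sigma(u)$ for all small $t>0$.
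\end{Pro}

\begin{proof}
The assertions are local in time, so we may assume that $\gamma$ stays in a ball $U$ as in Section \ref{sec:energy}. For $x\in U$ and $|p|\leqslant L$, the function $F=\lim_kF_k$ is $M$-Lipschitz in $x$ and $|F_p|\leqslant M$. In particular, $\gamma$ is $M$-Lipschitz.

For almost every $\tau\in(0,a)$, the differential equation holds at $\tau$ and $u\circ\gamma$ is differentiable at $\tau$. For such $\tau$ and any $q\in D^+u(\gamma(\tau))$, inequality \eqref{eq:sc}, used on both sides of $\tau$, gives $(u\circ\gamma)'(\tau)=\langle q,\dot\gamma(\tau)\rangle$. Therefore
\[
	F(\gamma(\tau),q)-F(\gamma(\tau),p(\tau))\geqslant\langle q-p(\tau),\dot\gamma(\tau)\rangle=0,
\]
and so $p(\tau)=p^\#(\gamma(\tau))$.

Now let $s<t$ and $q=p^\#(\gamma(s))$. As in Lemma \ref{lem:key}, for almost every $\tau\in[s,t]$,
\[
	h(\gamma(\tau))\leqslant h(\gamma(s))+M^2(\tau-s)+\frac d{d\tau}\big[u(\gamma(\tau))-\langle q,\gamma(\tau)\rangle\big].
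\]
The function $g(\tau)=h(\gamma(\tau))-\Lambda\tau$ is bounded and lower semicontinuous, because $D^+u$ is locally bounded with closed graph. Averaging the last inequality and using \eqref{eq:sc}, we get
\[
	\frac1{t-s}\int_s^tg(\tau)\,d\tau\leqslant g(s),\qquad\forall\,0\leqslant s<t\leqslant a.
\]
This forces $g$ to be nonincreasing. Indeed, let $\sigma$ minimize $g$ on $[s,t]$. If $\sigma<t$, the inequality on $[\sigma,t]$ shows that $g=g(\sigma)$ almost everywhere there, so $g(t)\leqslant g(\sigma)$ by lower semicontinuity. In either case $g(t)\leqslant g(\sigma)\leqslant g(s)$.

Thus $h(\gamma(t))\leqslant h(\gamma(s))+\Lambda(t-s)$ for all $s<t$. The last assertion and property (2) follow as in Steps 1 and 2 above. Finally, (1) follows from (2) and the identity $\gamma(t)-\gamma(s)=\int_s^tv^\#(\gamma(\tau))\,d\tau$.
\end{proof}

\end{document}
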